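\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\allowdisplaybreaks

\begin{document}

\title[Quantization of classical $r$-matrices]{On the quantization of classical $r$-matrices on Heisenberg vertex algebras}
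\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every residue-free classical $r$-matrix on a Heisenberg vertex algebra of nonzero level comes from a quantum vertex algebra, and that this fails at level zero. The first result extends a construction of Butorac and Ko\v{z}i\'{c}, and its proof also quantizes all classical $r$-matrices on lattice and other regular vertex algebras. The second answers a question of Etingof and Kazhdan in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Vertex algebras give an algebraic form to the chiral symmetries of conformal field theory; see, e.g., the book by Frenkel and Ben-Zvi \cite{FBZ}. Their most basic examples come from free bosons. Fix a finite-dimensional complex space $\h$ with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ and a number $c\in\CC$. The Heisenberg vertex algebra $V(c)$ of level $c$ is the module freely generated from a vector $\vac$ by operators $a(n)$, linear in $a\in\h$, subject to
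\[
[a(m),b(n)]=c\,m\,\delta_{m+n,0}\langle a,b\rangle\quad (m,n\in\mathbb{Z}),\qquad a(n)\vac=0\quad (n\geqslant 0).
\]
We identify $a$ with $a(-1)\vac$.

Etingof and Kazhdan \cite{EK5} defined quantum vertex algebras as deformations of vertex algebras in which locality holds up to a braiding $\Sc(z)=1+hs(z)+O(h^2)$. The coefficient $s(z)$ is a classical $r$-matrix on the underlying vertex algebra. They asked whether every classical $r$-matrix arises in this way \cite[Sect.~1.5]{EK5}. They proved this for constant $r$-matrices on finitely generated vertex algebras, for $r$-matrices built from commuting affine currents, and for the rational, trigonometric and elliptic $r$-matrices on the affine vertex algebra of $\mathfrak{sl}_N$. Further affine vertex algebras were quantized in \cite{BJK,Kong,AN}. Butorac and Ko\v{z}i\'{c} \cite[Thm.~2.10]{BK} used the Yang $R$-matrix to construct a quantum vertex algebra ${\rm H}_N^+$. It quantizes $V(c)$, for the space $\h=\mathfrak{sl}_N$, with the $r$-matrix determined by
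\begin{equation}\label{bk}
s(z)(a\ot b)=2c^2\langle a,b\rangle z^{-3}\,\vac\ot\vac,\qquad a,b\in\h .
\end{equation}
In this paper, we replace \eqref{bk} by any \emph{residue-free} $r$-matrix, that is, any $r$-matrix for which $s(z)(a\ot b)$ has no term of the form $z^{-1}\vac\ot v$. Such an $r$-matrix may be nonlinear in the generators, have poles of any order and have noncommuting components.

In Section \ref{sec2}, we consider a finitely generated vertex algebra with trivial center. We quantize every classical $r$-matrix on it whose components are implemented by operators on the vacuum module (Theorem \ref{main}). For lattice vertex algebras, integrable affine vertex algebras and the moonshine module the last condition always holds, so for these algebras the question of Etingof and Kazhdan has a positive answer.

In Section \ref{sec3}, we deduce that every residue-free $r$-matrix on $V(c)$ with $c\neq0$ can be quantized (Theorem \ref{heis}), and we recover ${\rm H}_N^+$ as a twist of $V(c)$. We then construct $r$-matrices on $V(0)$ which have no quantization (Theorem \ref{zero}). Hence the general question of Etingof and Kazhdan has a negative answer; we know of no earlier counterexample. Together, the two theorems show that, for $\dim\h\geqslant4$, \emph{all residue-free $r$-matrices on $V(c)$ can be quantized if and only if $c\neq0$}. We do not know whether the residue condition can be dropped when $c\ne 0$.

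Finally, we indicate the origin of the methods. Deformations by bicharacters go back to Borcherds \cite{Bor} and \cite[Sect.~1.8.2]{EK5}, and were developed by Jing, Kong, Li and Tan \cite{JKLT}. Our twist comes from the quantization of Lie bialgebras \cite{EK1}, in the form given by \v{S}evera \cite{Sev}. Lie bialgebras attached to several points appear in \cite{EK3}. The obstruction at level zero is of quasi-Poisson type \cite{AKM}, and our main counterexample is modeled on the nonflat quantum symmetric algebras of Rossi-Doria \cite{RD} and Zwicknagl \cite{Zw}.

\section{Quantum vertex algebras}\label{sec2}

Subsections \ref{s21} and \ref{s22} introduce classical $r$-matrices and twists. The quantization theorem is stated in Subsection \ref{s23} and proved in Subsection \ref{s24}.

\subsection{Classical $r$-matrices}\label{s21}

We write $Y(z)(u\ot v)=Y(u,z)v=\sum_n u_nv\,z^{-n-1}$ and $Dv=v_{-2}\vac$. Subscripts on operators refer to tensor factors, and $\sigma$ is the flip. Put $K=\CC((z))$ and
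\[
R=\CC[[z_1-z_3,z_2-z_3]]\big[(z_1-z_2)^{-1},(z_1-z_3)^{-1},(z_2-z_3)^{-1}\big].
\]
For an operator $A(z)$ on two tensor factors, $A_{ij}$ without an argument means $A_{ij}(z_i-z_j)$. Identities between such operators are taken over $R$. Expressions $f(z\pm x)$ are expanded in nonnegative powers of $x$.

We use the definition from \cite{EK5}, in the form of \cite[Def.~2.8]{BK}. A \emph{quantum vertex algebra} is a topologically free $\CC[[h]]$-module $\Vc$ with a vector $\vac$ and maps $Y(z)\colon\Vc\ot\Vc\to\Vc((z))$ and $\Sc(z)=1+O(h)\colon\Vc\ot\Vc\to\Vc\ot\Vc\ot K$, all spaces being $h$-adically completed. These satisfy the usual vacuum axioms and
\begin{gather}
\Sc_{12}\Sc_{13}\Sc_{23}=\Sc_{23}\Sc_{13}\Sc_{12},\qquad \Sc_{21}(-z)\Sc(z)=1,\qquad [D\ot1,\Sc(z)]=-\Sc'(z),\label{q1}\\
\Sc(z)(Y(x)\ot1)=(Y(x)\ot1)\,\Sc_{23}(z)\,\Sc_{13}(z+x).\label{q2}
\end{gather}
In addition, for all $u,v,w\in\Vc$, modulo any given power of $h$ and for large $k$,
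\begin{gather}
(z_0+z_2)^k\big(Y(u,z_0+z_2)Y(v,z_2)w-Y(Y(u,z_0)v,z_2)w\big)=0,\label{q3}\\
(z_1-z_2)^k\big(Y(z_1)(1\ot Y(z_2))(\Sc(z_1-z_2)(u\ot v)\ot w)-Y(v,z_2)Y(u,z_1)w\big)=0,\label{q4}
\end{gather}
where $k$ in \eqref{q4} does not depend on $w$.

\begin{defn}[\cite{EK5}]
A \emph{classical $r$-matrix} on a vertex algebra $V$ is a linear map $s(z)\colon V\ot V\to V\ot V\ot K$ such that
\begin{gather}
[s_{12},s_{13}]+[s_{12},s_{23}]+[s_{13},s_{23}]=0,\label{cybe}\\
s_{21}(-z)=-s(z),\qquad [D\ot1,s(z)]=-s'(z),\label{unit}\\
s(z)(Y(x)\ot1)=(Y(x)\ot1)\big(s_{13}(z+x)+s_{23}(z)\big).\label{hex}
\end{gather}
A \emph{quantization} of $(V,s)$ is a quantum vertex algebra $\Vc$ with $\Vc/h\Vc=V$ and $\Sc=1+hs+O(h^2)$.
\end{defn}

A \emph{pseudoderivation} of $V$ is a linear map $X(z)\colon V\to V\ot K$ with
\[
[D,X(z)]=-X'(z),\qquad [X(z),Y(v,x)]=Y(X(z+x)v,x).
\]
It annihilates $\vac$ and is determined by its values on generators of $V$ \cite[Prop.~1.8]{EK5}. The \emph{components} of $s$ are the maps $u\mapsto(1\ot f)s(z)(u\ot v)$, where $v\in V$ and $f\in V^*$. By \eqref{unit} and \eqref{hex} they are pseudoderivations.

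\begin{defn}
An operator $A\in\End V$ \emph{implements} $X(z)$ if $[A,Y(v,x)]=Y(X(x)v,x)$ for all $v\in V$. If such an operator exists, $X(z)$ is called \emph{implementable}.
\end{defn}

A derivation implements itself. For $u\in V$ and $f\in K$, the \emph{inner} pseudoderivation $\Res_x f(z+x)Y(u,x)$ of \cite[Prop.~1.9]{EK5} is implemented by $\Res_x f(x)Y(u,x)$, by the commutator formula.

In general, following Li \cite{Li}, put $V_X=V\oplus\eta V$ with $\eta^2=0$ and let $v\in V$ act by $Y(v+\eta X(x)v,x)$. This is a $V$-module: its Jacobi identity is the one for the vectors $u+\eta X(z_1)u$ and $v+\eta X(z_2)v$. The map $w\mapsto w+\eta Aw$ is a module map $V\to V_X$ precisely when $A$ implements $X$. Thus
\begin{equation}\label{split}
X\text{ is implementable}\quad\Longleftrightarrow\quad 0\to\eta V\to V_X\to V\to0\text{ splits.}
\end{equation}

\subsection{Twists}\label{s22}

\begin{defn}
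A \emph{twist} of $V$ consists of maps $J(z)\colon V^{\ot2}\to(V^{\ot2}\ot K)[[h]]$ and $J_{12,3},J_{1,23}\colon V^{\ot3}\to(V^{\ot3}\ot R)[[h]]$, all of the form $1+O(h)$, with the following properties.
\begin{itemize}
\item[(T1)] $J(z)$ fixes all $\vac\ot v$ and $v\ot\vac$, and $[1\ot D,J(z)]=-[D\ot1,J(z)]=J'(z)$.
\item[(T2)] $J_{12,3}=J_{21,3}$ and $J_{1,23}=J_{1,32}$, where a permutation of the subscripts permutes both the tensor factors and the variables.
\item[(T3)] $J(z)(Y(x)\ot1)=(Y(x)\ot1)J_{12,3}(z+x,z,0)$ and\\
$J(z)(1\ot Y(x))=(1\ot Y(x))J_{1,23}(z,x,0)$, with coefficients expanded in $\CC((z))((x))$.
\item[(T4)] $J_{12,3}J_{12}=J_{1,23}J_{23}$.
\end{itemize}
\end{defn}

\begin{pro}\label{twist}
For any twist, the maps
\begin{equation}\label{yh}
Y_h(z)=Y(z)J(z),\qquad \Sc(z)=J(z)^{-1}J_{21}(-z)
\end{equation}
make $V[[h]]$ a quantum vertex algebra with vacuum vector $\vac$.
\end{pro}

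\begin{proof}
By (T1), the vacuum axioms hold, $D$ is unchanged and the last identity in \eqref{q1} holds. The second identity in \eqref{q1} is immediate. Put $J_{ijk}=J_{ij,k}J_{ij}=J_{i,jk}J_{jk}$. Then (T2) gives
\begin{equation}\label{jjj}
J_{ijk}\Sc_{ij}=J_{jik},\qquad J_{ijk}\Sc_{jk}=J_{ikj}.
\end{equation}
So both sides of the first identity in \eqref{q1} equal $J_{123}^{-1}J_{321}$. At $(z_1,z_2,z_3)=(z+x,z,0)$, (T3) gives
\[
\Sc(z)(Y_h(x)\ot1)=(Y(x)\ot1)J_{12,3}^{-1}J_{3,12}J_{12}=(Y_h(x)\ot1)J_{123}^{-1}J_{312}.
\]
Since $J_{123}^{-1}J_{312}=\Sc_{23}\Sc_{13}$, this is \eqref{q2}. By (T3) and (T4) we also have
\begin{align*}
Y_h(z_1)(1\ot Y_h(z_2))&=Y(z_1)(1\ot Y(z_2))\,J_{123}(z_1,z_2,0),\\
Y_h(z_2)(Y_h(z_0)\ot1)&=Y(z_2)(Y(z_0)\ot1)\,J_{123}(z_2+z_0,z_2,0).
\end{align*}
In $V$, the series $Y(u,z_1)Y(v,z_2)w$, $Y(v,z_2)Y(u,z_1)w$ and $Y(Y(u,z_0)v,z_2)w$ are expansions of a single element of $V[[z_1,z_2]][z_1^{-1},z_2^{-1},z_0^{-1}]$, where $z_0=z_1-z_2$ \cite[Thm.~3.2.1]{FBZ}. Work modulo $h^m$. The two displayed maps then give expansions of a single element, which proves \eqref{q3}. As $J_{123}\Sc_{12}=J_{213}$, the two terms inside the brackets in \eqref{q4} are also expansions of a single element. Its expansion in $z_0$ is $Y_h(z_2)\big(Y_h(z_0)\Sc(z_0)(u\ot v)\ot w\big)$. Hence the order of its pole along $z_1=z_2$ is bounded independently of $w$, and \eqref{q4} follows.
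\end{proof}

\subsection{The quantization theorem}\label{s23}

Recall that the center of $V$ consists of all $u$ such that $Y(u,z)$ contains no negative powers of $z$.

\begin{thm}\label{main}
Let $V\neq0$ be a finitely generated vertex algebra with center $\CC\vac$. Let $s$ be a classical $r$-matrix on $V$ whose components are implementable. Then $V$ has a twist with $J(z)=1-\frac h2s(z)+O(h^2)$. Consequently, \eqref{yh} is a quantization of $(V,s)$.
\end{thm}

By \eqref{split} we obtain the following consequence.

\begin{kor}
Let $V$ be a finitely generated vertex algebra with center $\CC\vac$, all of whose modules are completely reducible. Then every classical $r$-matrix on $V$ has a quantization.
\end{kor}

By \cite{DLM}, all (weak) modules are completely reducible for the vertex algebras of positive definite even lattices, the simple affine vertex algebras of positive integral level, the Virasoro minimal models and the moonshine module. The corollary applies to each of them.

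\subsection{A proof of Theorem \ref{main}}\label{s24}

We attach a Lie bialgebra to three copies of $V$ and apply a universal twist to them. The implementing operators close under commutators only up to scalars. To absorb these scalars we adjoin variables $t_j$, which are set to zero at the end.

Two facts follow from the triviality of the center. First, an operator $A$ commuting with all vertex operators is a scalar, because $A\vac$ is central and $Av=v_{-1}A\vac$. Applying linear functionals, we see that a map $V\to V\ot U$ with this property, for any vector space $U$, has the form $v\mapsto v\ot u$. Second, $\vac\notin DV$, since $Du=\vac$ would make $u$ central. Fix $\eps\in V^*$ with $\eps(\vac)=1$ and $\eps D=0$.

\subsubsection*{The Lie coalgebra of $s$}
Let $\bb$ be the span of the components of $s$. For fixed $v$, the components span a finite-dimensional space, as they are determined by the finitely many tensors $s(z)(u\ot v)$ with $u$ a generator. So there is a unique map
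\[
\rho\colon V\to\bb\ot V,\quad\rho v=\textstyle\sum_iX_i\ot v_i,\qquad\text{such that}\qquad s(z)(u\ot v)=\sum_iX_i(z)u\ot v_i .
\]
By \eqref{unit} we have $s'=[1\ot D,s]$, so $\bb$ is stable under $\partial=d/dz$. From \eqref{unit} and \eqref{hex} we get
\begin{gather}
\rho\vac=0,\qquad \rho D=(1\ot D-\partial\ot1)\rho,\label{rhoD}\\
\rho\,Y(x)=(1\ot Y(x))\big(e^{-x\partial}\rho^{(1)}+\rho^{(2)}\big),\label{rhoY}
\end{gather}
where $\rho^{(i)}$ is $\rho$ applied to the $i$-th factor of $V\ot V$.

Evaluation at $(z_1,z_2)$ identifies $\bb\ot\bb$ with a space of operators on $V\ot V$. Put
\begin{equation}\label{delta}
(\delta X)(z_1,z_2)=[X(z_1)\ot1+1\ot X(z_2),\,s(z_1-z_2)],\qquad X\in\bb.
\end{equation}
Write \eqref{cybe} as $[s_{13}+s_{23},s_{12}]=[s_{13},s_{23}]$, set $z_3=0$ and take matrix coefficients in the third factor. This shows that $\delta X$ is an antisymmetric element of $\bb\ot\bb$ and that
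\begin{equation}\label{comod}
(\delta\ot1)\rho=(\sigma_{12}-1)(1\ot\rho)\rho .
\end{equation}
The map $\xi\mapsto(\xi\ot1)\rho$ embeds $\bb^*$ in $\End V$. By \eqref{comod} it sends the bracket dual to $\delta$ to the commutator. Therefore $(\bb,\delta)$ is a Lie coalgebra.

For $X\in\bb$, let $\pi(X)$ be the unique operator which implements $X$ and satisfies $\eps(\pi(X)\vac)=0$. Define $\theta\colon\bb\to\bb$ by
\[
\theta X=(1\ot\eps)\,\rho\,\pi(X)\vac .
\]
Let $\hat\bb=\bb\oplus\CC C$, with $C(z)=0$, $\partial C=0$, $\pi(C)=1$ and
\[
\hat\delta C=0,\qquad\hat\delta X=\delta X+C\ot\theta X-\theta X\ot C\quad(X\in\bb).
\]
We write $\ev_z$ for the map $X\mapsto X(z)$.

\begin{lem}\label{coalg}
For all $X\in\hat\bb$ we have
\begin{gather}
X(z)Y(x)=Y(x)\big(X(z+x)\ot1+1\ot X(z)\big),\label{f1}\\
\pi(X)Y(x)=Y(x)\big(X(x)\ot1+1\ot\pi(X)\big),\label{f2}\\
\pi(e^{-x\partial}X)Y(x)=Y(x)\big(\pi(X)\ot1+1\ot X(-x)\big),\label{f3}\\
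[X(z)\ot1+1\ot\pi(X),\,s(z)]=(\ev_z\ot\,\pi)\hat\delta X.\label{star}
\end{gather}
Moreover, $\theta$ commutes with $\partial$, and $(\hat\bb,\hat\delta)$ is a Lie coalgebra.
\end{lem}

\begin{proof}
The four identities are trivial for $C$, so let $X\in\bb$. The first two restate the definitions. The operator $[D,\pi(X)]$ implements $-\partial X$ and satisfies our normalization, since $\eps D=0$. So it equals $-\pi(\partial X)$, and $\pi(e^{-x\partial}X)=e^{xD}\pi(X)e^{-xD}$. Now \eqref{f3} follows from \eqref{f2} and the skew-symmetry $Y(x)=e^{xD}Y(-x)\sigma$. Also, $\pi(\partial X)\vac=-D\pi(X)\vac$, so \eqref{rhoD} gives $\theta\partial=\partial\theta$.

Let $E=[X(z)\ot1+1\ot\pi(X),s(z)]-(\ev_z\ot\,\pi)\delta X$. By \eqref{rhoY} and \eqref{f2},
\[
E\,(1\ot Y(x))=(1\ot Y(x))\big(\widetilde E_{12}+E_{13}\big),
\]
where the subscripts only indicate tensor factors and
\[
\widetilde E=[X(z)\ot1+1\ot X(x),s(z-x)]-(\delta X)(z,x)=0 .
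\]
Thus $E$ commutes with all vertex operators in the second factor, so $E=E_0\ot1$ for some $E_0$. Applying $E$ to $u\ot\vac$ and then applying $1\ot\eps$, we find $E_0=-(\theta X)(z)$. This proves \eqref{star}.

Put $\psi X=\pi(X)\vac$. Applying \eqref{star} to $u\ot\vac$ gives $\rho\psi X=\theta X\ot\vac-(1\ot\psi)\delta X$. Together with \eqref{comod} and $\rho\vac=0$, this yields
\[
\delta\theta X=(1\ot1\ot\eps)(\delta\ot1)\rho\psi X=(1-\sigma)(1\ot\theta)\delta X=(1\ot\theta+\theta\ot1)\delta X .
\]
So $\theta^*$ is a derivation of $\bb^*$. The bracket dual to $\hat\delta$ is that of the corresponding semidirect product, which proves the last assertion.
\end{proof}

\subsubsection*{The Lie bialgebra of three points}
We now work over the fraction field $F$ of $R$. Let $V_1,V_2,V_3$ be copies of $V\ot F$. Define $\iota_k\colon\hat\bb\to\bigoplus_j\End_FV_j$ by
\begin{equation}\label{iota}
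(\iota_kX)_j=X(z_j-z_k)\quad(j\neq k),\qquad(\iota_kX)_k=\pi(X).
\end{equation}
Let $\BB$ be the $F$-span of the images of $\iota_1,\iota_2,\iota_3$, and put $C_k=\iota_kC$.

\begin{lem}\label{bialg}
The space $\BB$ is closed under commutators. It is a Lie bialgebra with the cobracket given by $\delta\iota_k=(\iota_k\ot\iota_k)\hat\delta$. For $y\in\BB$ and $\rho_j=(\iota_j\ot1)\rho$, the map
\begin{equation}\label{defect}
(\ad y\ot1+1\ot y_j)\rho_j-\rho_j\,y_j-\delta y\colon\ V_j\to\BB\ot V_j,
\end{equation}
in which the second factor of $\delta y$ acts on $V_j$, takes values in $C_j\ot V_j$.
\end{lem}

\begin{proof}
Write \eqref{cybe} as $[s_{12},s_{13}]=[s_{23},s_{12}+s_{13}]$ and take matrix coefficients in the last two factors. For $X,\widetilde X\in\bb$ we obtain a finite sum
\begin{equation}\label{close}
[X(z-p),\widetilde X(z-q)]=\textstyle\sum_i\big(f_i(p-q)X_i(z-p)+g_i(p-q)X_i(z-q)\big)
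\end{equation}
with $X_i\in\bb$ and $f_i,g_i\in K$. Setting $q=0$, expanding in $p$ and taking the constant term shows that $[X,\widetilde X]\in\bb$. By \eqref{f1} and \eqref{f2},
\[
[(\iota_kX)_j,Y(v,x)]=Y(X(z_j-z_k+x)v,x)\qquad\text{for all }j,k.
\]
Subtract from $[\iota_kX,\iota_l\widetilde X]$ the element $\iota_k[X,\widetilde X]$ if $k=l$, and the element $\sum_i(f_i(z_k-z_l)\iota_kX_i+g_i(z_k-z_l)\iota_lX_i)$ if $k\ne l$. By the last formula and \eqref{close}, each entry of the difference commutes with all vertex operators. So the difference is a combination of the $C_j$, and $\BB$ is a Lie algebra.

Let $r_{ij}$ be the operator on $V_i\ot V_j$ equal to $s(z_i-z_j)$ for $i\neq j$, and to $(\pi\ot1)\rho$ for $i=j$. For $y\in\BB$ and $\omega\in\BB\ot\BB$ put
\[
E^{ij}=[y_i\ot1+1\ot y_j,\,r_{ij}]-\omega|_{V_i\ot V_j}.
\]
Say that $\omega$ \emph{fits} $y$ if it is antisymmetric, $E^{ij}=0$ for $i\neq j$, and $E^{jj}\in1\ot\End V_j$ for all $j$. An antisymmetric operator of the form $1\ot A$ is zero, so at most one $\omega$ fits a given $y$.

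We claim that $(\iota_k\ot\iota_k)\hat\delta X$ fits $y=\iota_kX$. Let $i\neq j$. Then $E^{ij}$ vanishes by \eqref{delta} if $k\neq i,j$, by \eqref{star} if $k=j$, and by the flip of \eqref{star} together with \eqref{unit} if $k=i$. For $i=j$, formulas \eqref{f1} and \eqref{f2} give $E^{jj}(Y(x)\ot1)=(Y(x)\ot1)(\widetilde E_{13}+E^{jj}_{23})$, where
\[
\widetilde E=[X(z_j-z_k+x)\ot1+1\ot y_j,\,s(x)]-\big(\ev_{z_j-z_k+x}\ot\,(\iota_k)_j\big)\hat\delta X .
\]
This is zero by \eqref{delta} if $k\neq j$ and by \eqref{star} if $k=j$. So $E^{jj}$ commutes with the vertex operators in the first factor, which proves the claim.

By linearity and uniqueness, $\delta$ is well defined on $\BB$, and $\delta y$ is the element which fits $y$. It is a Lie cobracket by Lemma \ref{coalg}. By the Jacobi identity for operators, $y\cdot\delta y'-y'\cdot\delta y$ fits $[y,y']$. Hence it equals $\delta[y,y']$, and $\BB$ is a Lie bialgebra. Finally, letting the first factor of \eqref{defect} act on $V_i$ produces $E^{ij}$, which gives the last assertion.
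\end{proof}

The double $\DD=\BB\oplus\BB^*$ is the Lie algebra containing $\BB$ in which
\[
[\xi,\xi']=(\xi\ot\xi')\delta,\qquad[y,\xi]=(\xi\ot1)\delta y-\xi\circ\ad y .
\]
A \emph{dimodule} is a $\DD$-module $U$ on which each $\xi\in\BB^*$ acts as $(\xi\ot1)\rho_U$, for some \emph{coaction} $\rho_U\colon U\to\BB\ot U$. Equivalently, it is a $\BB$-module with a map $\rho_U$ satisfying \eqref{comod} and
\begin{equation}\label{dy}
\rho_U\,y=(\ad y\ot1+1\ot y)\rho_U-\delta y,\qquad y\in\BB .
\end{equation}

Each $C_j$ is central in $\BB$ and $\delta C_j=0$. Hence $C_j$ is central in $\DD$, and the subspace $\DD_j=\BB\oplus\{\xi:\xi(C_j)=0\}$ contains $[\DD,\DD]$. By \eqref{comod} and Lemma \ref{bialg}, the map $\rho_j$ makes $V_j$ a $\DD_j$-module. The functional $d_j(y)=\eps(y_j\vac)$ vanishes on $\iota_j\bb$ and satisfies $d_j(C_j)=1$, so $\DD=\DD_j\oplus Fd_j$. Therefore
\[
N_j=V_j[[t_j]],\qquad d_j\mapsto\partial/\partial t_j,\qquad g\mapsto e^{t_j\ad d_j}(g)\quad(g\in\DD_j)
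\]
is a $\DD$-module. The action of $\BB$ on $N_j$ commutes with $t_j$ and reduces to \eqref{iota} at $t_j=0$. The element $C_k$ acts as $\delta_{jk}$. If $\xi(C_j)=0$, then $[d_j,\xi]\iota_j=\xi\iota_j\theta$ on $\bb$. It follows that $N_j$ is a dimodule with coaction $(\iota_j\ot1)\tilde\rho$ at $t=t_j$, where
\begin{equation}\label{tilde}
\tilde\rho=(e^{t\theta}\ot1)\rho+C\ot\partial/\partial t\colon\ V[[t]]\to(\hat\bb\ot V)[[t]].
\end{equation}
Here and below, tensor products are completed with respect to the variables $t_j$. All maps which occur are continuous for this topology.

\subsubsection*{The universal twist}
We recall the construction of \cite[Sects.~3--5]{Sev}. For dimodules $U,W$, let $\tau\in\End(U\ot W)$ be the sum of the two operators obtained by applying the coaction to one factor and letting its output act on the other. Fix a Drinfeld associator $\Phi$ \cite{Dr}. Its logarithm is a Lie series in two variables without linear terms. The associativity constraint $\Phi(h\tau_{12},h\tau_{23})$ and the braiding $\sigma e^{h\tau/2}$ make dimodules, with morphisms extended by $h$, into a braided monoidal category.

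Let $M=U(\BB)$ be the dimodule with the left regular action and $\rho_M1=0$. Its usual coproduct $\Delta$ satisfies $\tau\Delta=0$, so $M$ remains a coalgebra in the braided category. Hence the functor $U\mapsto M\ot U$ is comonoidal, that is, the morphisms
\[
\gamma_{U,W}\colon M\ot(U\ot W)\xrightarrow{\ \Delta\ot1\ }(M\ot M)\ot(U\ot W)\longrightarrow(M\ot U)\ot(M\ot W)
\]
are coassociative and counital. The second arrow is a product of associativity constraints, their inverses and one braiding, which exchanges $U$ with the second copy of $M$. These statements are formal consequences of the dimodule identities, so they also hold for our completed tensor products.

Define $p_U\colon M\ot U\to U$ by $m\ot u\mapsto S(m)u$, where $S$ is the antipode, and put
\[
G_{U,W}(u\ot w)=(p_U\ot p_W)\,\gamma_{U,W}(1\ot u\ot w).
\]
Then $(p_U\ot p_W)\gamma_{U,W}=G_{U,W}\,p_{U\ot W}$, because both sides vanish on $\BB\cdot(M\ot U\ot W)$ and agree on $1\ot U\ot W$. Also, $p_U\ot p_W$ annihilates the image of $\tau$ on $(M\ot U)\ot(M\ot W)$, since each term of $\tau$ ends with an action. So the coassociativity and counitality of $\gamma$ give
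\begin{equation}\label{Gcoc}
(G_{U,W}\ot1)\,G_{U\ot W,Z}=(1\ot G_{W,Z})\,G_{U,W\ot Z}\,\Phi(h\tau_{12},h\tau_{23}),\qquad G_{F,U}=G_{U,F}=1 .
\end{equation}

A \emph{normal diagram} is an operator on a tensor product of dimodules of the following kind. First, coactions are applied a number of times to prescribed factors. Then each of the resulting outputs in $\BB$ acts on a prescribed factor, in a prescribed order. Part (a) of the next lemma is a standard normal ordering argument; cf. \cite{Enr}.

\begin{lem}\label{Glem}
{\rm(a)} Each coefficient of $h^m$ in $G_{U,W}$ is a finite $\CC$-linear combination of normal diagrams, and the combination does not depend on $U,W$.

{\rm(b)} Let $U$ and $W$ be tensor products of some $N_j$, with no index occurring twice in $U\ot W$. Then $G_{U,W}$ commutes with multiplication by each $t_j$.
\end{lem}

\begin{proof}
(a) Compose a normal diagram on the four factors $M,M,U,W$ with one term of some $\tau$. Use \eqref{dy} to move the new coaction past the actions of the diagram. Any cobracket which appears is applied to an output of a coaction, and \eqref{comod} replaces it by two successive coactions. Any bracket which appears enters only the final action, and can be replaced by a commutator of actions. By induction, every product of operators $\tau$ is a combination of normal diagrams. Apply it to $1\ot1\ot u\ot w$. The diagrams with a coaction on a copy of $M$ vanish, and $p_U\ot p_W$ turns the actions on $M$ into final actions on $U$ and $W$.

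(b) By \eqref{tilde}, the commutator of $\tau$ with $t_j$ is either zero or the action of $C_j$ on one of the four factors. Since $C_j$ is central in $\DD$, this action commutes with all operators $\tau$. Hence $t_j$ commutes with every Lie monomial of degree at least two in these operators, and so with the associativity constraints. Its commutator with the braiding is nonzero only if $N_j$ occurs in $U$. In that case it contains as a factor the action of $C_j$ on the second copy of $M$. This is annihilated by $p_W$, because $C_j$ acts as zero on $W$.
\end{proof}

\subsubsection*{Conclusion of the proof}
By Lemma \ref{Glem}(b), we can set all $t_j=0$ in $G_{N_i,N_j}$, $G_{N_1\ot N_2,N_3}$ and $G_{N_1,N_2\ot N_3}$. Denote the resulting operators by $G_{ij}$, $G_{12,3}$ and $G_{1,23}$. They are computed from the diagrams of Lemma \ref{Glem}(a) by the following rule.
\begin{quote}
Start from vectors of $V\subset V[[t]]$, apply the coactions \eqref{tilde}, and set the variables $t$ to zero. Then let an output $X\in\hat\bb$ of the $k$-th factor act on the $j$-th factor by \eqref{iota}.
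\end{quote}
In particular, $G_{ij}=G_{ij}(z_i-z_j)$ for a single map $G(z)\colon V^{\ot2}\to(V^{\ot2}\ot K)[[h]]$. We show that
\[
J(z)=G(z)^{-1},\qquad J_{12,3}=G_{12,3}^{-1},\qquad J_{1,23}=G_{1,23}^{-1}
\]
form the required twist.

Only the braiding contributes to the first order in $h$, and $S(y)=-y$ for $y\in\BB$. So $G(z)\equiv1-\frac h2s_{21}(-z)\equiv1+\frac h2s(z)$ modulo $h^2$. Thus $J\equiv1-\frac h2s$ and $\Sc\equiv1+hs$.

Property (T2) holds because the action and the coaction on $N_i\ot N_j$ are sums over the two factors.

For $i\neq j$, the operator $\tau$ on $N_i\ot N_j$ commutes with $t_i$ and $t_j$, since $C_i$ acts as zero on $N_j$ and $C_j$ acts as zero on $N_i$. At $t_i=t_j=0$ it equals $s_{ij}+s_{ji}=0$. So $\Phi$ disappears from \eqref{Gcoc} when we take $(U,W,Z)=(N_1,N_2,N_3)$ and set all $t_j=0$. Taking inverses gives (T4).

To prove (T3), extend $Y(x)$ to a map $(V\ot V)[[t_1,t_2]]\to V((x))[[t]]$ by setting $t_1=t_2=t$. Then \eqref{rhoY} holds with $\tilde\rho$ in place of $\rho$, by $\theta\partial=\partial\theta$, $\partial C=0$ and the Leibniz rule. Apply one diagram of $G(z)$ to $Y(u,x)v\ot w$, and place $u,v,w$ at $(z_1,z_2,z_3)=(z+x,z,0)$. Each coaction on $Y(u,x)v$ becomes the sum of a coaction on $v$ and a coaction on $u$, with the output $X$ of the latter replaced by $e^{-x\partial}X$. After setting $t=0$, we move the actions through $Y(x)$.
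\begin{itemize}
\item An output of $u$ acts on $Y(u,x)v$ by $\pi(e^{-x\partial}X)$. By \eqref{f3}, this becomes $\pi(X)$ on $u$ plus $X(z_2-z_1)$ on $v$. On $w$ it acts by $(e^{-x\partial}X)(-z)=X(z_3-z_1)$.
\item An output of $v$ acts on $Y(u,x)v$ by $\pi(X)$. By \eqref{f2}, this becomes $X(z_1-z_2)$ on $u$ plus $\pi(X)$ on $v$. On $w$ it acts by $X(z_3-z_2)$.
\item An output of $w$ acts on $Y(u,x)v$ by $X(z)$. By \eqref{f1}, this becomes $X(z_1-z_3)$ on $u$ plus $X(z_2-z_3)$ on $v$. On $w$ it acts by $\pi(X)$.
\end{itemize}
This is the rule for the same diagram in $G_{12,3}$. Hence $G(z)(Y(x)\ot1)=(Y(x)\ot1)G_{12,3}(z+x,z,0)$. Exchanging the roles of the two factors of the diagram gives $G(z)(1\ot Y(x))=(1\ot Y(x))G_{1,23}(z,x,0)$. Property (T3) follows.

Finally, suppose that one factor contains $\vac$. Since $\tilde\rho\vac=0$ and $X(z)\vac=0$, every term with a coaction or an action on that factor vanishes. By the second identity in \eqref{Gcoc}, $G(z)$ therefore fixes $\vac\ot v$ and $v\ot\vac$. For the same reason, the two identities just proved, applied to $u\ot\vac\ot w$ and $u\ot v\ot\vac$ respectively, give
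\[
G(z)(e^{xD}\ot1)=(e^{xD}\ot1)G(z+x),\qquad G(z)(1\ot e^{xD})=(1\ot e^{xD})G(z-x).
\]
This proves (T1). By Proposition \ref{twist}, the proof of Theorem \ref{main} is complete.\qed

\section{Heisenberg vertex algebras}\label{sec3}

In Subsection \ref{s31} we apply Theorem \ref{main} to $V(c)$ with $c\neq0$ and compare the result with \cite{BK}. In Subsection \ref{s32} we treat the level zero.

From now on, $\eps$ is the constant term of an element of the polynomial algebra $V(c)$. A classical $r$-matrix on $V(c)$ is \emph{residue-free} if
\begin{equation}\label{rf}
\Res_z\,(\eps\ot1)\,s(z)(a\ot b)=0\qquad\text{for all }a,b\in\h .
\end{equation}

\subsection{Nonzero level}\label{s31}

\begin{lem}\label{impl}
Let $c\neq0$. A pseudoderivation $X$ of $V=V(c)$ is implementable if and only if the number $\lambda_a(X)=\Res_z\eps(X(z)a)$ vanishes for all $a\in\h$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $(a_i)$ of $\h$. For $n>0$, the operator $a_i(n)$ acts on $V$ as $cn\,\partial/\partial a_i(-n)$. In the module $V_X$ we have $a_i(n)\vac=\eta\,p_{i,n}$, and only finitely many $p_{i,n}$ are nonzero. The positive modes commute, so $a_j(m)p_{i,n}=a_i(n)p_{j,m}$. By the polynomial Poincar\'e lemma there is $p\in V$ such that $w=\vac-\eta p$ is annihilated by all positive modes. The vector
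\[
a(0)w=\eta\Res_xe^{xD}X(x)a
\]
is then also annihilated by them, so it is a multiple of $\eta\vac$. Applying $\eps$ shows that it equals $\lambda_a(X)\,\eta\vac$. If all $\lambda_a(X)$ vanish, then $\vac\mapsto w$ extends to a splitting of \eqref{split}. Conversely, $a(0)$ vanishes on $\eta V$, so it takes the same value on every lift of $\vac$. If a splitting exists, this value is zero.
\end{proof}

\begin{thm}\label{heis}
For any $c\neq0$, every residue-free classical $r$-matrix on $V(c)$ has a quantization of the form \eqref{yh}.
\end{thm}

\begin{proof}
The vertex algebra $V(c)$ is generated by $\h$ and has trivial center. Since $\lambda_a\partial=0$, formula \eqref{rhoY} shows that $(\lambda_a\ot1)\rho$ is a derivation of $V(c)$. By \eqref{rf} it vanishes on $\h$, so it is zero. Thus $\lambda_a$ vanishes on all components of $s$. The theorem now follows from Lemma \ref{impl} and Theorem \ref{main}.
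\end{proof}

When $s(z)(a\ot b)$ is a multiple of $\vac\ot\vac$, one can write down a twist explicitly, as in \cite{Bor} and \cite[Sect.~1.8.2]{EK5}. The quantum vertex algebra of \cite{BK} belongs to this case.

\begin{ex}
Put $a^+(u)=e^{uD}a$. For a bilinear map $\kappa\colon\h\times\h\to K[[h]]$, let $\Kc_\kappa(z)$ be the operator on $V(c)^{\ot2}$ which is a derivation of the polynomial algebra in each factor and satisfies
\[
\Kc_\kappa(z)\big(a^+(u)\ot b^+(v)\big)=\kappa_{ab}(z+u-v)\,\vac\ot\vac .
\]
These differential operators have constant coefficients, so they commute with each other. By Wick's theorem, $Y(z)=Y^0(z)\exp\Kc_{\kappa^0}(z)$, where $Y^0(z)(u\ot v)=(e^{zD}u)v$ and $\kappa^0_{ab}=c\langle a,b\rangle z^{-2}$. Hence, for any $c$ and any $\kappa=O(h)$,
\[
J=\exp\Kc_\kappa,\qquad J_{12,3}=J_{13}J_{23},\qquad J_{1,23}=J_{12}J_{13}
\]
is a twist: (T3) holds for $Y^0$ by the Leibniz rule, and then for $Y$ by commutativity.

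Let $I$ and $P$ be the identity and the flip on $\CC^N\ot\CC^N$. The Yang $R$-matrix satisfies $R(z)R(-z-hc)=I-h^2(I+cP)/(z^2+hcz)$. Solving the trace condition of \cite[Sect.~2.1]{BK}, we find that the series $S$ defined there is
\[
S(z,c)=\frac{c\,(I/N-P)}{z^2+hcz-h^2(1+c/N)} .
\]
Take $\h=\mathfrak{sl}_N$ with the trace form, and
\[
\kappa_{ab}(z)=\frac{c\langle a,b\rangle}{z^2+hcz-h^2(1+c/N)}-\frac{c\langle a,b\rangle}{z^2}.
\]
Then \eqref{yh} becomes $Y_h=Y^0\exp\Kc_{-S}$ and $\Sc=\exp\Kc_{S(z)-S(-z)}$. Expanding the exponentials gives the sums over pairings in the proof of \cite[Lemma~2.11]{BK} and in \cite[Lemma~2.7]{BK}, respectively. Thus Proposition \ref{twist} yields ${\rm H}_N^+$. Its classical $r$-matrix is \eqref{bk}, which is residue-free.
\end{ex}

The next example has both poles and noncommuting components.

\begin{ex}
Let $c\neq0$ and $\dim\h\geqslant8$. Choose linearly independent $b,p_i,q_i\in\h$, $i=1,2,3$, with $c\langle p_i,q_j\rangle=\delta_{ij}$ and all other pairings zero. With $\epsilon_{ijk}$ the Levi-Civita symbol, put
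\[
b_k=b(-1)^k\vac,\qquad e_i=p_i+\textstyle\sum_{j,k}\epsilon_{ijk}\,q_j(-1)b_k,\qquad f_k=Db_k .
\]
Write $v(x)=Y(v,x)$, and let $\delta(x-y)$ be the formal delta function. Then
\[
[e_i(x),e_j(y)]=\textstyle\sum_k\epsilon_{ijk}\big(b_k(x)-b_k(y)\big)\partial_y\delta(x-y)=\sum_k\epsilon_{ijk}f_k(y)\,\delta(x-y),
\]
and the $f_k(x)$ commute with all six fields. So the modes represent the loop algebra of a nilpotent Lie algebra with the invariant tensor $\sum_i(e_i\ot f_i+f_i\ot e_i)$. Its rational $r$-matrix gives the classical $r$-matrix
\[
s(z)=\Res_x\Res_y\sum_i\frac{e_i(x)\ot f_i(y)+f_i(x)\ot e_i(y)}{z+x-y}
\]
on $V(c)$. The components are sums of inner pseudoderivations. Hence $s$ is residue-free by Lemma \ref{impl}, and Theorem \ref{heis} quantizes it.
\end{ex}

\subsection{Level zero}\label{s32}

The vertex algebra $V=V(0)$ is commutative, with vertex operator map $Y^0$. Let $\mathcal I$ be the ideal generated by $DV$. Then $V=A\oplus\mathcal I$, where $A=S(\h)$ is the subalgebra generated by $\h$ under the commutative product.

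Let $\g$ be a finite-dimensional Lie algebra of derivations of $A$. Let $\Omega=\sum_\alpha e_\alpha\ot e^\alpha\in\g\ot\g$ be symmetric, invariant and nondegenerate, with $(e_\alpha)$ and $(e^\alpha)$ bases of $\g$. For $e\in\g$ and $n\geqslant0$, define a derivation $e[n]$ of the commutative algebra $V$ by $e[n]\,e^{xD}a=x^ne^{xD}(ea)$ for $a\in\h$. These operators represent $\g[t]$, and almost all of them annihilate any given vector. The series $e(x)=\sum_{n\geqslant0}e[n]x^{-n-1}$ satisfies $[D,e(x)]=e'(x)$. It follows that
\begin{equation}\label{szero}
s(z)=\Res_x\Res_y\sum_\alpha\frac{e_\alpha(x)\ot e^\alpha(y)}{z+x-y}
\end{equation}
satisfies \eqref{unit} and \eqref{hex}. It satisfies \eqref{cybe} because $\Omega/z$ does. So it is a classical $r$-matrix on $V(0)$.

We let $e\in\g$ act on $V$ by $e[0]$. This action preserves $\mathcal I$, and $\Res_zs(z\pm x)=\Omega$. Denote the multiplication in $A$ by $\mu$.

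\begin{pro}\label{obstr}
Suppose that $A$ has no nonzero $\g$-invariant antisymmetric biderivation. If \eqref{szero} has a quantization, then $\mu\,[\Omega_{12},\Omega_{23}]=0$ on $A^{\ot3}$.
\end{pro}

\begin{proof}
Let $(\Vc,Y,\vac,\Sc)$ be any quantization. Since $V$ is commutative, the singular part of $Y(z)$ is divisible by $h$. So $\{u,v\}=h^{-1}u_0v\bmod h$ is a well-defined bilinear operation on $V$.

We use two identities which hold in every quantum vertex algebra. The first is the skew-symmetry \cite[Lemma~1.2]{EK5}. The second is a residue of the $\Sc$-Jacobi identity; see \cite[Def.~3.5, Lemma~3.6]{BK}. They read
\begin{gather}
Y(z)\Sc(z)(u\ot v)=e^{zD}Y(v,-z)u,\label{skew}\\
[u_0,Y(v,z)]w-Y(u_0v,z)w=\Res_xY(z)(1\ot Y(x))\big((\Sc(z-x)-1)(v\ot u)\ot w\big).\label{comm}
\end{gather}
Only the singular part of $Y(x)$ contributes to the right side of \eqref{comm}, so that side is $O(h^2)$. The terms of order $h$ then show that $\{u,\cdot\}$ is a derivation of the vertex algebra $V$. In particular, it preserves $\mathcal I$. The residue of \eqref{skew} gives, at order $h$,
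\begin{equation}\label{sym}
\{u,v\}+\{v,u\}\equiv-\textstyle\sum_\alpha(e_\alpha u)(e^\alpha v)\pmod{\mathcal I}.
\end{equation}
Consequently, $\{\cdot,\cdot\}$ descends to a biderivation of $V/\mathcal I=A$.

Subtract $Y(x)\ot1$ from both sides of \eqref{q2} and apply $\Res_z\Res_x$. Again only the singular part of $Y(x)$ contributes. At order $h^2$ we get
\[
\textstyle\sum_\alpha e_\alpha\{u,v\}\ot e^\alpha w=\sum_\alpha\big(\{e_\alpha u,v\}+\{u,e_\alpha v\}\big)\ot e^\alpha w .
\]
The operators $e^\alpha$ are linearly independent, so the biderivation is $\g$-invariant. Its antisymmetric part vanishes by hypothesis. By \eqref{sym}, we conclude that $\{\cdot,\cdot\}=-\frac12\mu\,\Omega$ on $A$.

The residue of \eqref{comm} in $z$, at order $h^2$ and modulo $\mathcal I$, is the identity
\[
\{u,\{v,w\}\}-\{v,\{u,w\}\}-\{\{u,v\},w\}=\textstyle\sum_\alpha(e_\alpha v)\{e^\alpha u,w\}
\]
in $A$. Substituting $\{\cdot,\cdot\}=-\frac12\mu\,\Omega$ and multiplying by $4$, we obtain
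\[
\mu\big((\Omega_{12}+\Omega_{13})\Omega_{23}-(\Omega_{12}+\Omega_{23})\Omega_{13}-(\Omega_{13}+\Omega_{23})\Omega_{12}+2\,\Omega_{13}\Omega_{12}\big)=0 .
\]
The operator in brackets is $[\Omega_{12}+\Omega_{13},\Omega_{23}]+[\Omega_{13},\Omega_{12}]$. By the invariance of $\Omega$, it equals $[\Omega_{12},\Omega_{23}]$.
\end{proof}

\begin{thm}\label{zero}
If $\dim\h\geqslant3$, then $V(0)$ carries a classical $r$-matrix which has no quantization. If $\dim\h\geqslant4$, this $r$-matrix can be chosen residue-free.
\end{thm}

\begin{proof}
Let $\dim\h=n+1\geqslant4$. Identify $\h$ with the $\mathfrak{gl}_2$-module $S^n\CC^2$, and take $\g=\mathfrak{gl}_2$ and $\Omega=\sum_{i,j}e_{ij}\ot e_{ji}$. For $a,b\in\h$ we have $s(z)(a\ot b)=z^{-1}\Omega(a\ot b)\in z^{-1}\h\ot\h$, so \eqref{szero} is residue-free. The identity matrix acts on $A$ as $n$ times the Euler derivation. Hence an invariant antisymmetric biderivation is given by an $\mathfrak{sl}_2$-map $\Lambda^2\h\to S^2\h$. Such a map is zero, because $\h\ot\h$ is multiplicity free.

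On the other hand, $[\Omega_{12},\Omega_{23}]$ spans $\Lambda^3\mathfrak{sl}_2$. A binary form with $n\geqslant3$ distinct roots has zero stabilizer in $\mathfrak{sl}_2$. So the trivector field $\mu\,[\Omega_{12},\Omega_{23}]$ does not vanish at such a point of $\h^*$. By Proposition \ref{obstr}, there is no quantization.

Now let $\dim\h=3$. Let $\g$ be spanned by the infinitesimal rotations $L_i$ and translations $P_i$ of $\h^*=\CC^3$, so that $[L_i,L_j]=\sum_k\epsilon_{ijk}L_k$ and $[L_i,P_j]=\sum_k\epsilon_{ijk}P_k$. The tensor
\[
\Omega=\textstyle\sum_i(L_i\ot P_i+P_i\ot L_i+P_i\ot P_i)
\]
is symmetric, invariant and nondegenerate. An invariant bivector field is constant and rotation invariant, hence zero. At the origin the $L_i$ vanish, and $\mu\,[\Omega_{12},\Omega_{23}]$ takes the value $2\sum_{i,j,k}\epsilon_{ijk}P_i\ot P_k\ot P_j\neq0$. Proposition \ref{obstr} applies again.
\end{proof}

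\end{document}
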